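\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ri}[1]{\textup{(R$_{#1}$)}}
\newcommand{\RR}[1]{\textup{(RR$_{#1}$)}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Riesz transform and slow diffusion]{The Riesz transform in spaces with a slow diffusion: a short proof and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
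A theorem of Feneuil gives ranges of $(p,\gamma)$ in which $\|\nabla f\|_p$ and $\|\Delta^\gamma f\|_p$ can, or cannot, be compared on doubling spaces with sub-Gaussian heat kernel upper bounds. We show that this theorem is false as stated for graphs. In particular, for every $\beta>2$, some graph with escape rate $r^\beta$ satisfies all its assumptions and has a Riesz transform that is bounded on $L^p$ for some $p>2$. We give a short proof of a corrected theorem, for graphs and manifolds at once, and we refute on graphs every assertion that the correction removes.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Riesz transform, reverse Riesz inequality, sub-Gaussian estimates, shortcuts, graphs, Riemannian manifolds.

\tableofcontents

\section{Introduction}

In $\mathbb R^n$, the Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $L^p$ for $1<p<\infty$, and therefore $\|\nabla f\|_p\approx\|\Delta^{1/2}f\|_p$. On a Riemannian manifold or a graph $\Gamma$ with non-negative Laplacian $\Delta$, these two norms agree for $p=2$. The study of the other exponents goes back to Strichartz \cite{Str83}.

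When the diffusion is slow, other powers of $\Delta$ become relevant. For $p\in(1,\infty)$ and $\gamma\in[0,1]$, consider the inequalities
\begin{equation}\label{R}\tag{R$_{p,\gamma}$}
\|\nabla Sf\|_p\le C\|\Delta^\gamma f\|_p
\end{equation}
and
\begin{equation}\label{RR}\tag{RR$_{p,\gamma}$}
\|\Delta^\gamma Sf\|_p\le C\|\nabla f\|_p .
\end{equation}
On a graph, $S=I$ and the test function $f$ is finitely supported. On a manifold, $S=e^{-\Delta}$ and $f\in C_0^\infty(\Gamma)$. We recall some earlier results.
\begin{enumerate}[(i)]
\item For $1<p\le2$, \Ri{p,1/2} was proved on doubling spaces under Gaussian upper bounds in \cite{CD99,Rus00}, and under sub-Gaussian upper bounds in \cite{CCFR17}.
\item These global assumptions were recently removed, on manifolds in \cite{CJLL26} and on graphs in \cite{Wan26}, by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS26}.
\item For $p>2$, the Riesz transform can be unbounded on connected sums \cite{CD99}. It is bounded for $p$ near $2$ under doubling and the Poincar\'e inequality \cite{AC05}.
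\item On Vicsek graphs, \Ri{p,1/2} fails for all $p>2$ \cite{CCFR17}. The critical value of $\gamma$ on Vicsek spaces was identified in \cite{DR24,Fen26}.
\end{enumerate}

Feneuil \cite{Fen25} proposed an extension of (iv) to all spaces with a slow diffusion. Given $\beta\ge2$, set
\[
\gamma_-(p):=\min\{\tfrac12,\tfrac1p\},\quad \gamma_+(p):=\max\{\tfrac12,\tfrac1p\},\quad \gamma^*(p):=\tfrac1\beta+\tfrac1p\big(1-\tfrac2\beta\big).
\]
The assumptions below are defined in Section~\ref{Sdef}.

\begin{statement}[{\cite[Theorem 1.3]{Fen25}}]\label{Claim}
Let $\Gamma$ be a graph with an analytic Markov semigroup and non-degenerate transitions, satisfying \eqref{D} and \eqref{UE}. Then
\begin{enumerate}[i.]
\item \eqref{R} holds if $\gamma\le\gamma_-(p)$;
\item \eqref{RR} holds if $\gamma\ge\gamma_+(p)$;
\item \eqref{RR} fails if $\gamma<\min\{\max\{\frac1p,\frac1\beta\},\gamma^*(p)\}$;
\item \eqref{R} fails if $\gamma>\max\{\min\{\frac1p,1-\frac1\beta\},\gamma^*(p)\}$.
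\end{enumerate}
In particular, if $\beta>2$, then \Ri{p,1/2} fails for $p>2$ and \RR{p,1/2} fails for $p<2$.
\end{statement}

Theorem 1.4 of \cite{Fen25} is the analogous statement for manifolds.

\emph{Statement~\ref{Claim} is false, and so it has no proof at full strength.} Our first result is the part of it that is true.

\begin{theorem}\label{MainTh}
Let $\beta\ge2$. Let $\Gamma$ be either a graph with non-degenerate transitions satisfying \eqref{D} and \eqref{UE}, or a Riemannian manifold satisfying \eqref{D}, \eqref{UE} and \eqref{LG}. For $p\in(1,\infty)$ and $\gamma\in[0,1]$,
\begin{enumerate}[i.]
\item \eqref{R} holds if $\gamma<\gamma_-(p)$, and also if $\gamma=\frac12$ and $p\le2$;
\item \eqref{RR} holds if $\gamma>\gamma_+(p)$, and also if $\gamma=\frac12$ and $p\ge2$;
\item \eqref{RR} fails if $\gamma<\max\{\gamma_-(p),\frac1\beta\}$;
\item \eqref{R} fails if $\gamma>\min\{\gamma_+(p),1-\frac1\beta\}$.
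\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{Stools} and~\ref{Smain}. It uses no Poincar\'e inequality, square function or Calder\'on--Zygmund decomposition, and no bound on the time derivative of the kernel. It does not need the discrete semigroup to be analytic. The assumption \eqref{UE} enters once, without its exponential factor.

A comparison of the thresholds shows that Statement~\ref{Claim} exceeds Theorem~\ref{MainTh} by exactly two assertions:
\begin{enumerate}[(a)]
\item \eqref{RR} fails for $p<2$ and $\frac12\le\gamma<\gamma^*(p)$, and \eqref{R} fails for $p>2$ and $\gamma^*(p)<\gamma\le\frac12$;
\item \RR{p,1/p} holds for $p<2$, and \Ri{p,1/p} holds for $p>2$.
\end{enumerate}
The next two theorems refute (a) for every $(\beta,p,\gamma)$ concerned, and (b) for every $p$.

\begin{theorem}\label{ThShort}
For all $\beta>2$ and $p_0\in(2,\infty)$, there is a graph satisfying all the assumptions of Statement~\ref{Claim} on which \eqref{RR} holds for $1<p<\infty$ and $\gamma\ge\frac12$, and \eqref{R} holds for $1<p\le p_0$ and $\gamma\le\frac12$.
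\end{theorem}

\begin{theorem}\label{ThNeck}
For every $p\in(1,2)$, there is a graph satisfying all the assumptions of Statement~\ref{Claim}, with $\beta=2$, on which \RR{p,1/p} and \Ri{p',1/p'} both fail.
\end{theorem}

The graph of Theorem~\ref{ThShort} is $\Z^n$ with a sparse family of extra edges. These edges reduce a Euclidean distance $R$ to about $R^{2/\beta}$, but they carry little energy. The walk still needs time $R^2$ to leave a cube of side $R$, so it is slow for the new distance, while its Riesz transform is a perturbation of the Euclidean one. We take the idea of shortcuts at all scales from Le Donne, Li and Rajala \cite{LLR17}; see \cite{JR17} for a self-similar version on the line.

In \cite{Fen25}, both (a) and (b) come from the interpolation principle stated there as Theorem 3.1. Assertion (a) is deduced by interpolating Poincar\'e inequalities, which is not valid in general (see Remark~\ref{RmkGap}). The later article \cite{Fen26} does justify such an interpolation on Vicsek graphs, using their tree structure. Assertion (b) is deduced by complex interpolation with an endpoint in $L^\infty$ or $L^1$, where the imaginary powers of $\Delta$ are not controlled.

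\medskip\noindent{\bf Questions.} We leave the following points open.
\begin{enumerate}[A.]
\item Are there manifolds as in Theorems~\ref{ThShort} and~\ref{ThNeck}?

\emph{Comment:} We expect the usual thickening of our graphs to provide them. For manifolds, however, (a) and (b) are neither proved nor disproved here.
\item Can (b) fail when $\beta>2$?
\item Does \Ri{p,1/2} fail for all $p>2$ under \emph{two-sided} sub-Gaussian bounds with $\beta>2$?

\emph{Comment:} The singularity of energy measures in that setting \cite{KM20} suggests so. See \cite{Yan26} for a link with $p$-walk dimensions.
\end{enumerate}

\medskip\noindent{\bf Notation.} The constants in $\lesssim$ and $\approx$ may depend on the space and on the exponents. Functions are real-valued, $p'$ is the conjugate of $p$, and $u_\pm:=\max\{\pm u,0\}$.

\section{Definitions in graphs and Riemannian manifolds}\label{Sdef}

\subsection{Definitions of graphs}

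A graph is a countably infinite set $\Gamma$ with symmetric weights $\mu_{xy}\ge0$. Two points are neighbors if $\mu_{xy}>0$, and loops are allowed. All graphs are connected and have bounded degree. We set $m(x):=\sum_y\mu_{xy}$, $P(x,y):=\mu_{xy}/m(x)$, $\Delta:=I-P$, and
\[
|\nabla f|(x):=\Big(\frac12\sum_yP(x,y)|f(x)-f(y)|^2\Big)^{1/2}.
\]
Let $p_k$ be the kernel of $P^k$ with respect to $m$, let $d$ be the graph distance, and let $V(x,r)$ be the measure of $B(x,r):=\{y: d(x,y)\le r\}$. We use the following conditions.
\begin{itemize}
\item \textbf{Non-degenerate transitions:} $P(x,y)\gtrsim1$ for distinct neighbors $x,y$. Neighbors then have comparable measures.
\item \textbf{Analyticity:} $\|\Delta P^k\|_{2\to2}\lesssim(k+1)^{-1}$. This holds if $P(x,x)\ge\frac12$ for all $x$, because then $0\le P\le I$ on $L^2$.
\item \textbf{Doubling:} for $x\in\Gamma$ and $r\ge1$,
\begin{equation}\label{D}\tag{D} V(x,2r)\lesssim V(x,r).\end{equation}
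\item \textbf{Sub-Gaussian upper bound:} for $x,y\in\Gamma$ and $k\ge1$,
\begin{equation}\label{UE}\tag{UE$_\beta$}
p_k(x,y)\lesssim\frac1{V(x,k^{1/\beta})}\exp\Big(-c\Big[\frac{d(x,y)^\beta}k\Big]^{\frac1{\beta-1}}\Big).
\end{equation}
\end{itemize}

\subsection{Definitions in Riemannian manifolds}

Manifolds are complete, connected and non-compact. We write $m$ for the volume and $h_t$ for the heat kernel. Here \eqref{D} is required for all $r>0$, and \eqref{UE} means the above bound for $h_t$ when $t>1$, together with the Gaussian bound when $t\le1$. (The volume factor is omitted from the corresponding display in \cite{Fen25}, but it is used in the proofs there.) The local gradient condition is
\begin{equation}\label{LG}\tag{LG}
|\nabla_xh_1(x,y)|\lesssim V(x,1)^{-1}e^{-cd(x,y)^2}.
\end{equation}

\section{Basic tools}\label{Stools}

In this section and the next, $\Gamma$ is as in Theorem~\ref{MainTh}. We work with $H_t:=e^{-t\Delta}$ in both settings, and we use four standard facts.

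\begin{enumerate}[(1)]
\item The semigroups $H_t$ and $e^{-t\Delta^{1/2}}$ are symmetric, preserve positivity, and preserve constants. On manifolds, the last property follows from \eqref{D}; see \cite[Chapter 11]{Gri09}. By \cite[Chapter III]{Ste70},
\begin{equation}\label{analyt}
\|\Delta^\gamma H_t\|_{p\to p}\lesssim t^{-\gamma}\qquad(1<p<\infty,\ \gamma\ge0).
\end{equation}
\item For $0<\gamma<1$, we have $\Delta^\gamma f=c_\gamma\int_0^\infty(f-H_tf)t^{-1-\gamma}dt$. Since $\|f-H_tf\|_q\le\min\{2\|f\|_q,t\|\Delta f\|_q\}$, this gives
\begin{equation}\label{moment}
\|\Delta^\gamma f\|_q\lesssim\|f\|_q^{1-\gamma}\|\Delta f\|_q^\gamma\qquad(1\le q\le\infty).
\end{equation}
\item The operator $\nabla S$ is bounded on $L^q$ for $1\le q\le\infty$. This follows from non-degeneracy on graphs, and from \eqref{LG}, \eqref{D} and Schur's test on manifolds. The operator $\Delta^\gamma S$ is bounded on $L^p$. Test functions are dense in $W^{1,p}$ and in the domain of $\Delta$ on $L^p$; see \cite{Str83}. Hence \eqref{RR} extends to the first space and \eqref{R} to the second.
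\item As $\Gamma$ is connected, unbounded and doubling, there is $\theta>0$ such that
\begin{equation}\label{RD}
V(x,Kr)\gtrsim K^\theta V(x,r)\qquad(K,r\ge1).
\end{equation}
Thus $m(\Gamma)=\infty$ and $0$ is not an eigenvalue of $\Delta$. So, for a test function $h$, we have $H_th\to0$ as $t\to\infty$ in $L^2$, and hence in $L^p$.
\end{enumerate}

Fix $x_0\in\Gamma$. By \eqref{D}, the functions $f_r:=(1-d(x_0,\cdot)/r)_+$, $r\ge2$, satisfy
\begin{equation}\label{tent}
\|f_r\|_q\approx V(x_0,r)^{1/q},\qquad\|\nabla f_r\|_q\lesssim r^{-1}V(x_0,r)^{1/q}.
\end{equation}
We also need the classical duality argument.

\begin{lemma}[Duality]\label{Dual}
\eqref{R} implies \RR{p',1-\gamma}.
\end{lemma}

\begin{proof}
Let $f,h$ be test functions and set $g:=\int_0^T\Delta^{1-\gamma}H_th\,dt$. Then $g$ is in the domain of $\Delta$ on $L^p$, and $\Delta^\gamma g=h-H_Th$. Therefore
\[
|\langle\Delta^{1-\gamma}Sf,h-H_Th\rangle|=|\langle\Delta f,Sg\rangle|\le\|\nabla f\|_{p'}\|\nabla Sg\|_p\lesssim\|\nabla f\|_{p'}\|h\|_p .
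\]
Let $T\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{MainTh}}\label{Smain}

By Lemma~\ref{Dual}, item \textit{ii} follows from \textit{i}, and item \textit{iv} follows from \textit{iii}.

\subsection{Positive results}

Fix $\eta>0$ and set $G:=(\eta+\Delta^{1/2})^{-1}$. The next lemma and proposition are due to \cite{OSS26} in $\mathbb R^n$, and to \cite{CJLL26,Wan26} on manifolds and graphs. Those last two articles obtain the lemma by penalization and by a fixed point argument. We use instead the constrained energy minimization familiar from potential theory, which covers both settings in a few lines.

\begin{lemma}\label{Obst}
Let $0\le h\in L^1\cap L^2$ and $\lambda>0$. Then $Gh=Gg+u$, where
\[
0\le g\le\lambda,\qquad\|g\|_1\le\|h\|_1,\qquad m(\{u\ne0\})\le\|h\|_1/\lambda .
\]
\end{lemma}

\begin{proof}
The set $\mathcal K:=\{\nu: 0\le\nu\le\lambda,\ \int\nu\le\int h\}$ is convex, closed and bounded in $L^2$. So the continuous convex functional $\nu\mapsto\langle G(h-\nu),h-\nu\rangle$ has a minimizer $g$ on $\mathcal K$. With $u:=G(h-g)$, minimality gives
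\begin{equation}\label{VI}
\langle u,\nu-g\rangle\le0\qquad\text{for all }\nu\in\mathcal K.
\end{equation}
The choice $\nu=g\1_{\{u\ge0\}}$ shows that $gu_-=0$. Since $e^{-t\Delta^{1/2}}$ is a positivity preserving contraction, $\langle u-e^{-t\Delta^{1/2}}u,u_-\rangle\le0$, and hence $\langle\Delta^{1/2}u,u_-\rangle\le0$. Consequently
\[
0\le\langle h-g,u_-\rangle=\langle(\eta+\Delta^{1/2})u,u_-\rangle\le-\eta\|u_-\|_2^2,
\]
so $u\ge0$.

The operator $\eta G$ preserves integrals, so $\eta\int u=\int h-\int g$. If $u\not\equiv0$, then $\int g<\int h$. In that case \eqref{VI} forces $g=\lambda$ a.e.\ on $\{u>0\}$, for otherwise we could increase $g$ slightly on this set and remain in $\mathcal K$. Thus $\lambda\,m(\{u\ne0\})\le\int g\le\int h$.
\end{proof}

\begin{proposition}\label{Riesz}
Let $1<p\le2$. If $f$ and $\Delta^{1/2}f$ belong to $L^p\cap L^2$, then $\|\nabla f\|_p\lesssim\|\Delta^{1/2}f\|_p$.
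\end{proposition}

\begin{proof}
By the spectral theorem, $\|\nabla G\|_{2\to2}\le1$. Take $h,g,u$ as in Lemma~\ref{Obst}. On a manifold, $\nabla u=0$ a.e.\ on $\{u=0\}$. On a graph, $\nabla u=0$ at distance more than $1$ from $\{u\neq0\}$. In both cases $m(\{\nabla u\ne0\})\lesssim\|h\|_1/\lambda$, so
\[
m(\{|\nabla Gh|>\lambda\})\le m(\{\nabla u\ne0\})+\lambda^{-2}\|g\|_2^2\lesssim\|h\|_1/\lambda .
\]
Splitting a general $h$ into $h_+-h_-$, we see that $\nabla G$ is of weak type $(1,1)$, uniformly in $\eta$. Marcinkiewicz interpolation gives $\|\nabla f\|_p\lesssim\|\eta f+\Delta^{1/2}f\|_p$, and we let $\eta\to0$.
\end{proof}

\begin{corollary}\label{CorPos}
For $1<p<\infty$ and $t>0$,
\begin{equation}\label{grad}
\|\nabla SH_t\|_{p\to p}\lesssim(1+t)^{-\gamma_-(p)}.
\end{equation}
Moreover, item \textit{i} of Theorem~\ref{MainTh} holds.
\end{corollary}

\begin{proof}
By fact (3), $\nabla SH_t$ is uniformly bounded on every $L^q$, including $L^\infty$. For $p\le2$, the decay in \eqref{grad} follows from Proposition~\ref{Riesz} and \eqref{analyt}. For $p>2$, it follows from the Riesz--Thorin theorem between $L^2$ and $L^\infty$.

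The case $\gamma=0$ of item \textit{i} is fact (3), and the case $\gamma=\frac12$, $p\le2$ is Proposition~\ref{Riesz} applied to $Sf$. If $0<\gamma<\gamma_-(p)$, we argue as for the quasi-Riesz transforms of \cite{Che15}. The spectral theorem gives $f=c\int_0^\infty t^{\gamma-1}H_t\Delta^\gamma f\,dt$, whence
\[
\|\nabla Sf\|_p\lesssim\|\Delta^\gamma f\|_p\int_0^\infty t^{\gamma-1}(1+t)^{-\gamma_-(p)}dt\lesssim\|\Delta^\gamma f\|_p.\qedhere
\]
\end{proof}

\subsection{Negative results}

The following two lemmas prove item \textit{iii}.

\begin{lemma}
If \eqref{RR} holds, then $\gamma\ge\gamma_-(p)$.
\end{lemma}

\begin{proof}
Apply \eqref{RR} to $SH_tf$ and use \eqref{grad}. We get $\|\Delta^\gamma S^2H_t\|_{p\to p}\lesssim t^{-\gamma_-(p)}$. This operator is self-adjoint, so the same bound holds on $L^{p'}$, and therefore on $L^2$. Taking $t=1/\lambda$, we find that $\lambda^\gamma\lesssim\lambda^{\gamma_-(p)}$ for every $\lambda\in(0,1]$ in the spectrum of $\Delta$. Such $\lambda$ can be arbitrarily small, because $0$ is in the spectrum by \eqref{tent} and is not an eigenvalue.
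\end{proof}

\begin{lemma}
If \eqref{RR} holds, then $\gamma\ge1/\beta$.
\end{lemma}

\begin{proof}
We know that $\gamma>0$. As in \cite{Fen25}, we test on $f:=f_r$. Set $V:=V(x_0,r)$ and $t:=(Kr)^\beta$. By \eqref{UE}, \eqref{D} and \eqref{RD},
\[
H_tf\lesssim K^{-\theta}+t^{-1}\qquad\text{on }B(x_0,r).
\]
On a graph, we used here that $H_t=e^{-t}\sum_k\frac{t^k}{k!}P^k$, where the terms with $k<t/2$ have total weight at most $4/t$. Fix $K$ so large that $\langle H_tSf,f\rangle\le\langle H_tf,f\rangle\le\frac14\|f\|_2^2$. For large $r$, \eqref{tent} gives $\langle Sf,f\rangle\ge\|f\|_2^2-\|\nabla f\|_2^2\ge\frac12\|f\|_2^2$. Hence, by \eqref{RR}, \eqref{analyt} and \eqref{tent},
\begin{align*}
V\lesssim\langle Sf-H_tSf,f\rangle&=\int_0^t\langle\Delta^\gamma Sf,\Delta^{1-\gamma}H_sf\rangle\,ds\\
&\lesssim t^\gamma\|\nabla f\|_p\|f\|_{p'}\lesssim r^{\beta\gamma-1}V.
\end{align*}
Letting $r\to\infty$, we obtain $\beta\gamma\ge1$.
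\end{proof}

The proof of Theorem~\ref{MainTh} is complete.

\section{Proof of Theorem \ref{ThShort}}

\subsection{The graph}

Fix integers $n>p_0$ and $b\ge4$ with $\kappa:=b^{2/\beta}\ge2$. Note that $n\ge3$. Set $\ell_0:=1$, call $k\ge0$ \emph{active} if $\ell_k\ge\kappa^k$, and define
\[
\ell_{k+1}:=2\ell_k\ \text{ if $k$ is active},\qquad\ell_{k+1}:=b\ell_k\ \text{ otherwise}.
\]
By induction, $\ell_k/\kappa^k\in[2/\kappa,b/\kappa]$. Thus
\begin{equation}\label{ell}
\ell_k^\beta\approx b^{2k},\qquad\ell_{k+1}\ge2\ell_k .
\end{equation}
The model case is $\beta=b=4$, where every $k$ is active and $\ell_k=2^k$.

For active $k$, a \emph{shortcut of level $k$} is a pair
\[
\{x,\ x+(b-2)b^ke_i\},\qquad x\in b^k\Z^n,\quad x_i\equiv b^k\!\!\pmod{b^{k+1}},\quad1\le i\le n .
\]
The $i$-th coordinate of either endpoint determines $k$ and the other endpoint. So each point belongs to at most $n$ shortcuts.

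Let $\varepsilon\in(0,1]$; it will be chosen in Proposition~\ref{PrR}. The graph $\Gamma$ has vertex set $\Z^n$. Lattice edges have weight $\frac1{6n}$, shortcuts have weight $\frac\varepsilon{6n}$, and each vertex has a loop whose weight makes $m\equiv1$. Then $P(x,x)\ge\frac12$. So $\Gamma$ has bounded degree, non-degenerate transitions and an analytic semigroup.

\begin{lemma}\label{Vol}
We have $d(x,y)\lesssim|x-y|^{2/\beta}$, and $V(x,r)\approx r^{n\beta/2}$ for $r\ge1$. In particular, \eqref{D} holds.
\end{lemma}

\begin{proof}
\step1 We claim that $d(x,x+b^ke_i)\le2\ell_k-1$ for $x\in b^k\Z^n$. This is clear for $k=0$. To join $x\in b^{k+1}\Z^n$ to $x+b^{k+1}e_i$, use two moves of size $b^k$ and one shortcut if $k$ is active, and $b$ such moves otherwise. The claim follows by induction.

Passing through the grids $\Z^n,b\Z^n,\dots,b^k\Z^n$, we see that every point of a cube $b^k(a+[0,1)^n)$, $a\in\Z^n$, is within distance $C\sum_{j<k}\ell_j\lesssim\ell_k$ of the corner $b^ka$. So $|x-y|\le b^k$ implies $d(x,y)\lesssim\ell_k$. By \eqref{ell}, this proves the distance bound, and hence the lower bound on $V$.

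\step2 Let $T$ be the graph given by the same construction in dimension $1$. Each coordinate map $\Gamma\to T$ is $1$-Lipschitz. For the upper bound on $V$, it therefore suffices to show that a ball of $T$ of radius less than $\ell_k$ has $O(b^k)$ points.

A \emph{$k$-block} is an interval $[jb^k,(j+1)b^k]$ of $T$, with its lattice edges and its shortcuts of level less than $k$. A $(k+1)$-block consists of $b$ $k$-blocks in series and, if $k$ is active, one more edge, which bypasses all but the first and the last of them. By induction, a path in a $k$-block joining its two ends has length at least $\ell_k$.

Now $T$ is the union of the $k$-blocks, which meet only at their ends, and of the shortcuts of level at least $k$, which are disjoint pairs in $b^k\Z$. A path of length less than $\ell_k$ cannot cross a $k$-block. In $b^k\Z$ it can only reach the two ends of a block containing its starting point, and their partners under a shortcut. So all such paths from a given point stay in a union of eight $k$-blocks.
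\end{proof}

\subsection{The energy of the shortcuts}

Let $\partial f$ and $\sigma f$ be the families of differences of $f$ along lattice edges and along shortcuts, respectively. Then
\begin{equation}\label{form}
6n\langle\Delta f,g\rangle=\langle\partial f,\partial g\rangle+\varepsilon\langle\sigma f,\sigma g\rangle .
\end{equation}
Let $E_kf$ be the function obtained by averaging $f$ over each cube $b^k(a+[0,1)^n)$. The Poincar\'e inequality on Euclidean cubes reads
\begin{equation}\label{PI}
\|f-E_kf\|_p\lesssim b^k\|\partial f\|_p .
\end{equation}

\begin{lemma}\label{Trace}
For $1<p<n$, with constants independent of $k$ and $\varepsilon$,
\[
\|f\|_{\ell^p(b^k\Z^n)}\lesssim\|\partial f\|_p+b^{-kn/p}\|f\|_p\qquad\text{and}\qquad\|\sigma f\|_p\lesssim\|\partial f\|_p .
\]
In particular, $\|\nabla f\|_p\approx\|\partial f\|_p$.
\end{lemma}

\begin{proof}
The function $Z_jf:=E_jf-E_{j+1}f=E_j(f-E_{j+1}f)$ is constant on each cube of side $b^j$. Each such cube contains one point of $b^j\Z^n$. So by \eqref{PI} and $p<n$,
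\begin{equation}\label{sumZ}
\sum_{j\ge0}\|Z_jf\|_{\ell^p(b^j\Z^n)}=\sum_{j\ge0}b^{-jn/p}\|Z_jf\|_p\lesssim\sum_{j\ge0}b^{j(1-n/p)}\|\partial f\|_p\lesssim\|\partial f\|_p .
\end{equation}
The first estimate follows, because $f=E_kf+\sum_{j<k}Z_jf$ and $\|E_kf\|_{\ell^p(b^k\Z^n)}\le b^{-kn/p}\|f\|_p$.

The endpoints of a shortcut $e$ of level $k$ lie in the same cube of side $b^{k+1}$, so $\sigma f(e)=\sum_{j\le k}\sigma Z_jf(e)$. They also lie in $b^j\Z^n$ for every $j\le k$. As each point belongs to at most $n$ shortcuts, Minkowski's inequality bounds $\|\sigma f\|_p$ by a multiple of the left side of \eqref{sumZ}.
\end{proof}

\subsection{The sub-Gaussian estimate}

We use Davies's method of exponential weights \cite{Dav87}, with a different weight at each scale. Estimate \eqref{CS} below is of the same kind as the cutoff Sobolev inequality of \cite{AB15}.

\begin{proposition}\label{PrUE}
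The graph $\Gamma$ satisfies \eqref{UE}.
\end{proposition}

\begin{proof}
Fix $x\in\Gamma$ and write $q_k:=p_k(x,\cdot)$. No constant below depends on $x$, $j$ or $k$.

\step1 By \eqref{PI}, $\|f\|_2\lesssim b^j\|\partial f\|_2+b^{-jn/2}\|f\|_1$ for all $j\ge0$. Optimizing in $j$ gives Nash's inequality: $\langle\Delta f,f\rangle\gtrsim\|f\|_2^{2+4/n}$ when $\|f\|_1=1$. Since $I-P^2\ge\Delta$, we get $\|q_k\|_2^2-\|q_{k+1}\|_2^2\gtrsim\|q_k\|_2^{2+4/n}$. Therefore
\begin{equation}\label{diag}
\|q_k\|_2^2\lesssim k^{-n/2},\qquad\text{and so}\qquad p_k(x,y)\lesssim k^{-n/2}.
\end{equation}

\step2 Fix $j\ge0$. Let $\psi(y)$ be the average of $d(x,\cdot)/\ell_j$ over the cube $y+\{0,\dots,b^j-1\}^n$. By Lemma~\ref{Vol},
\[
|\psi(y)-d(x,y)/\ell_j|\lesssim1,\qquad|\psi(y+e_i)-\psi(y)|\lesssim b^{-j}.
\]
For the second bound, note that the difference involves only two opposite faces of the cube. It follows that $\psi$ varies by $O(\min\{1,b^{k-j}\})$ along a shortcut of level $k$. Hence
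\[
W(y):=\sum_zP(y,z)|\psi(y)-\psi(z)|^2\lesssim b^{-2j}+\sum_{k=0}^jb^{2(k-j)}\1_{b^k\Z^n}(y),
\]
where the term $k=j$ accounts for all levels $k\ge j$. Lemma~\ref{Trace} with $p=2$ gives
\begin{equation}\label{CS}
\begin{split}
\sum_yW(y)f(y)^2&\lesssim b^{-2j}\|f\|_2^2+\sum_{k=0}^jb^{2(k-j)}\big(\|\partial f\|_2^2+b^{-kn}\|f\|_2^2\big)\\
&\lesssim\langle\Delta f,f\rangle+b^{-2j}\|f\|_2^2 ,
\end{split}
\end{equation}
since $n\ge3$.

\step3 For $\alpha\in(0,1]$, write $e^{\alpha\psi}Pe^{-\alpha\psi}=P+Q$. The operator $Q$ has kernel $P(y,z)(e^{\alpha(\psi(y)-\psi(z))}-1)$, and $\psi$ varies by $O(1)$ along every edge. Jensen's inequality gives $\|Qf\|_2^2\lesssim\alpha^2\sum Wf^2$. By symmetry of $P$,
\[
\langle Qf,f\rangle=\sum_{y,z}P(y,z)\big[\cosh\big(\alpha\psi(y)-\alpha\psi(z)\big)-1\big]f(y)f(z)\lesssim\alpha^2\sum Wf^2 .
\]
Also $\|\Delta f\|_2^2\le\langle\Delta f,f\rangle$, because $0\le\Delta\le I$. Thus
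\begin{align*}
\|(P+Q)f\|_2^2&\le\|f\|_2^2-2\langle\Delta f,f\rangle+2\langle Qf,f\rangle+\tfrac32\|\Delta f\|_2^2+3\|Qf\|_2^2\\
&\le\|f\|_2^2-\tfrac12\langle\Delta f,f\rangle+C\alpha^2\sum Wf^2.
\end{align*}
By \eqref{CS}, we can fix $\alpha$, independently of $j$, so that the right side is at most $(1+b^{-2j})\|f\|_2^2$. Set $\omega_j:=e^{\alpha d(x,\cdot)/\ell_j}$, which is comparable to $e^{\alpha\psi}$. Iterating, we obtain
\begin{equation}\label{DG}
\|\omega_jP^kf\|_2\lesssim\exp(kb^{-2j})\|\omega_jf\|_2
\end{equation}
for finitely supported $f$ and all $k\ge0$.

\step4 Let $t_j:=b^{2j}$ and $N_j:=b^{jn/2}\|\omega_jq_{t_j}\|_2$. For $j\ge1$ we have $\omega_j^2\le\omega_{j-1}$, by \eqref{ell}. So \eqref{DG} and the Cauchy--Schwarz inequality give
\[
\|\omega_jq_{t_j}\|_2\lesssim\|\omega_jq_{t_{j-1}}\|_2\le\|\omega_{j-1}q_{t_{j-1}}\|_2^{1/2}\|q_{t_{j-1}}\|_2^{1/2}.
\]
With \eqref{diag}, this says that $N_j\le CN_{j-1}^{1/2}$. As $N_0\le e^\alpha$, the sequence $(N_j)$ is bounded. Applying \eqref{DG} once more,
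\begin{equation}\label{wq}
\|\omega_jq_k\|_2\lesssim b^{-jn/2}\exp(kb^{-2j})\qquad\text{for }k\ge b^{2j}.
\end{equation}

\step5 Write $d:=d(x,y)$. If $k\ge2b^{2j}$, split $k=k_1+k_2$ with $k_1,k_2\ge b^{2j}$. The triangle inequality, the Cauchy--Schwarz inequality and \eqref{wq}, used at $x$ and at $y$, yield
\[
p_k(x,y)e^{\alpha d/\ell_j}\lesssim b^{-jn}\exp(kb^{-2j})\lesssim k^{-n/2}\exp(2kb^{-2j}).
\]
Given $\rho\in[1,(k/2)^{1/\beta}]$, choose $j$ with $b^{2j}\le\rho^\beta<b^{2j+2}$. By \eqref{ell},
\[
p_k(x,y)\lesssim k^{-n/2}\exp(Ck\rho^{-\beta}-cd/\rho).
\]
We may assume that $1\le d\le k$, since $p_k(x,y)=0$ for $d>k$ and \eqref{diag} covers $d=0$. Take $\rho:=(Kk/d)^{1/(\beta-1)}\ge1$ with $K:=\max\{1,2C/c\}$. If $\rho\le(k/2)^{1/\beta}$, the exponent above is at most $-\frac{cd}{2\rho}=-c'(d^\beta/k)^{1/(\beta-1)}$. Otherwise $d^\beta\lesssim k$, and \eqref{diag} suffices. Since $V(x,k^{1/\beta})\approx k^{n/2}$, this proves \eqref{UE}.
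\end{proof}

\subsection{The Riesz inequalities}

For the reverse inequality we follow the strategy of \cite{AC05}, in the form of a Lipschitz truncation. The truncation is made in the Euclidean metric, and the exceptional set is enlarged in the graph metric.

\begin{proposition}\label{PrRR}
For every $\varepsilon\in(0,1]$ and $1<p<2$, we have $\|\Delta^{1/2}f\|_p\lesssim\|\partial f\|_p$. Hence \RR{p,1/2} holds.
\end{proposition}

\begin{proof}
Let $f$ be finitely supported. Let $F$ be the Hardy--Littlewood maximal function, over Euclidean cubes of $\Z^n$, of $x\mapsto\sum_{|y-x|=1}|f(x)-f(y)|$. Then $\|F\|_p\lesssim\|\partial f\|_p$. Telescoping the Poincar\'e inequality on cubes gives the standard bound (see \cite{Haj96})
\begin{equation}\label{Haj}
|f(x)-f(y)|\lesssim|x-y|\,(F(x)+F(y)).
\end{equation}
Fix $\lambda>0$ and consider the finite set $\Omega:=\{F>\lambda\}$. By \eqref{Haj} and McShane's extension, there is a function $g$ that equals $f$ outside $\Omega$ and is $C\lambda$-Lipschitz for the Euclidean metric.

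\step1 By Lemma~\ref{Trace},
\[
\|\Delta^{1/2}g\|_2^2=\|\nabla g\|_2^2\lesssim\|\partial g\|_2^2\lesssim\sum_{F\le\lambda}F^2+\lambda^2m(\Omega).
\]

\step2 For $y\in\Omega$, let $\delta(y)\ge1$ be the Euclidean distance from $y$ to $\Omega^c$, and set
\[
\Omega^*:=\bigcup_{y\in\Omega}B\big(y,\delta(y)^{2/\beta}\big).
\]
By Vitali's lemma, some disjoint subfamily of these balls has triples that cover $\Omega^*$. By Lemma~\ref{Vol}, the triple of the ball centered at $y$ has measure $O(\delta(y)^n)$, while the ball itself contains $\{z:|z-y|\le c\delta(y)\}\subset\Omega$ for some $c\in(0,1)$. Therefore $m(\Omega^*)\lesssim m(\Omega)$.

\step3 The function $h:=f-g$ is supported in $\Omega$. Comparing $y\in\Omega$ with a nearest point of $\Omega^c$, we get $|h(y)|\lesssim\delta(y)F(y)$ from \eqref{Haj}.

The binomial series gives $\Delta^{1/2}=I-\sum_{k\ge1}a_kP^k$ with $0<a_k\lesssim k^{-3/2}$. Summing \eqref{UE} over dyadic annuli gives $\sum_{x\notin B(y,r)}p_k(x,y)\lesssim\min\{1,k/r^\beta\}$. Consequently
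\begin{align*}
\sum_{x\notin\Omega^*}|\Delta^{1/2}h(x)|&\lesssim\sum_{y\in\Omega}|h(y)|\sum_{k\ge1}k^{-3/2}\min\Big\{1,\frac k{\delta(y)^2}\Big\}\\
&\lesssim\sum_{y\in\Omega}\frac{|h(y)|}{\delta(y)}\lesssim\sum_{F>\lambda}F .
\end{align*}

\step4 The three steps, Chebyshev's inequality and $m(\Omega)\le\lambda^{-1}\sum_{F>\lambda}F$ give
\[
m(\{|\Delta^{1/2}f|>\lambda\})\lesssim\lambda^{-2}\sum_{F\le\lambda}F^2+\lambda^{-1}\sum_{F>\lambda}F .
\]
Integrating against $\lambda^{p-1}d\lambda$, we conclude that $\|\Delta^{1/2}f\|_p\lesssim\|F\|_p\lesssim\|\partial f\|_p$.
\end{proof}

The last step is a perturbation argument of the type introduced by Meyers \cite{Mey63}.

\begin{proposition}\label{PrR}
If $\varepsilon$ is small enough, then \Ri{p,1/2} holds for $2\le p\le p_0$.
\end{proposition}

\begin{proof}
First let $p=p_0$. Let $\Delta_0:=\partial^*\partial$ be the usual Laplacian of $\Z^n$. It is classical that $\|\partial f\|_q\approx\|\Delta_0^{1/2}f\|_q$ for $1<q<\infty$; see \cite{HS93}, or use the Marcinkiewicz multiplier theorem. The operator $\Delta_0^{1/2}$ is injective on $\ell^p$, so it has dense range in $\ell^{p'}$. Hence, for finitely supported $f$,
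\[
\|\partial f\|_p\le C_0\sup\{\langle\partial f,\partial g\rangle:\ g\in\ell^{p'},\ \|\partial g\|_{p'}\le1\}.
\]
For such $g$, we use \eqref{form}, Proposition~\ref{PrRR} in $\ell^{p'}$, and Lemma~\ref{Trace} for $p$ and $p'$, which are both less than $n$. We get
\begin{align*}
\langle\partial f,\partial g\rangle&=6n\langle\Delta^{1/2}f,\Delta^{1/2}g\rangle-\varepsilon\langle\sigma f,\sigma g\rangle\\
&\le C(\varepsilon)\|\Delta^{1/2}f\|_p+C_1\varepsilon\|\partial f\|_p ,
\end{align*}
where $C_0$ and $C_1$ do not depend on $\varepsilon$. Choose $\varepsilon$ with $C_0C_1\varepsilon\le\frac12$. Then $\|\nabla f\|_p\approx\|\partial f\|_p\lesssim\|\Delta^{1/2}f\|_p$.

It follows that $\nabla(\eta+\Delta^{1/2})^{-1}$ is bounded on $\ell^{p_0}$ and on $\ell^2$, uniformly in $\eta>0$. The Riesz--Thorin theorem gives the intermediate exponents.
\end{proof}

By Lemma~\ref{Vol} and Proposition~\ref{PrUE}, $\Gamma$ satisfies all the assumptions of Statement~\ref{Claim}. Propositions~\ref{PrRR} and~\ref{PrR}, together with items \textit{i} and \textit{ii} of Theorem~\ref{MainTh}, give the case $\gamma=\frac12$ of Theorem~\ref{ThShort}. The other cases follow because positive powers of $\Delta$ are bounded on $\ell^p$.

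\begin{remark}\label{RmkGap}
Let (P$_{p,s}$) denote the inequality $\|f\|_p\lesssim r^s\|\nabla f\|_p$ for $f$ supported in a ball of radius $r\ge1$. Our graph satisfies (P$_{\infty,1}$). It also satisfies (P$_{1,\beta/2}$), by Lemma~\ref{Vol} and the isoperimetric inequality of $\Z^n$. Theorem 3.1 of \cite{Fen25} would then give (P$_{2,s}$) with $s=(\beta+2)/4<\beta/2$. But a Euclidean tent function of width $r^{\beta/2}$ is supported in a ball of radius $Cr$, and satisfies $\|\nabla f\|_2\lesssim r^{-\beta/2}\|f\|_2$ by Lemma~\ref{Trace}. So Poincar\'e inequalities do not interpolate on $\Gamma$. This interpolation is the step used in \cite[Corollary 4.10]{Fen25}.
\end{remark}

\section{Proof of Theorem \ref{ThNeck}}

The example is a weighted line with a sequence of narrow necks. Each neck resembles the connected sum in \cite{CD99}, with a logarithmic change in the volume growth.

Fix $p\in(1,2)$, and set $q:=p'$ and $a:=q-1>1$. Define
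\[
\varphi(t):=(1+t)\log^a(e+t),\qquad N:=\{2^k:k\ge0\},
\]
\[
w(x):=\min\big\{\varphi(\dist(x,N)),\ (1+|x|)^{1/2}\big\}.
\]
Note that $\sum_{t\ge0}1/\varphi(t)<\infty$. On $\Gamma:=\Z$, put $\mu_{x,x+1}:=w(x)$ and $\mu_{xx}:=w(x-1)+w(x)$. Then $P(x,x)=\frac12$, the transitions are non-degenerate, and $m\approx w$.

\begin{lemma}
The graph $\Gamma$ satisfies \eqref{D} and \eqref{UE} with $\beta=2$.
\end{lemma}

\begin{proof}
Let $I$ be an interval with $L$ points.

\step1 Since $N$ is lacunary, $I$ contains a subinterval $I'$ with $\gtrsim L$ points on which $1+\dist(\cdot,N\cup\{0\})\gtrsim L$. Then $w(y)\lesssim w(x)$ for $y\in3I$ and $x\in I'$. So $m(3I)\lesssim m(I)$, which gives \eqref{D}.

\step2 We claim that $\|f\|_2^2\lesssim L^2\|\nabla f\|_2^2$ for $f$ supported in $I$.

Suppose that $\dist(0,I)\le20L$. Then $m(I)\lesssim L^{3/2}$. Only $O(\log2L)$ points of $N$ are within distance $O(L)$ of $0$, so the Cauchy--Schwarz inequality gives
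\[
\|f\|_\infty^2\le\|\nabla f\|_2^2\sum_{|y|\le22L}\frac1{w(y)}\lesssim(L^{1/2}+\log2L)\|\nabla f\|_2^2 .
\]
The claim follows in this case.

Suppose now that $\dist(0,I)>20L$, and let $z\in N$ be nearest to $I$. On $I$ and its two neighbors, $1+|x|$ is comparable to a constant and $1+\dist(x,N)\approx1+|x-z|$. So $w$ is comparable there to a non-decreasing function of $|x-z|$. For $x\in I$, sum the increments of $f$ from $x$ to the outside of $I$, moving away from $z$. This gives $f(x)^2w(x)\lesssim L\|\nabla f\|_2^2$, and we sum over $x\in I$.

\step3 For a finite set $\Omega$, let $\lambda_1(\Omega)$ be the infimum of $\|\nabla f\|_2^2/\|f\|_2^2$ over non-zero $f$ supported in $\Omega$. By \cite[Theorem 1.1]{CG98}, the Gaussian upper bound holds provided that, for some $\nu>0$,
\[
\lambda_1(\Omega)\gtrsim r^{-2}\Big(\frac{V(x,r)}{m(\Omega)}\Big)^\nu\qquad\text{for all }r\ge\tfrac12\text{ and }\emptyset\ne\Omega\subset B(x,r).
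\]
Now $\lambda_1(\Omega)=\lambda_1(I)$ for some connected component $I$ of $\Omega$. If $I$ has $L$ points, then $\lambda_1(I)\gtrsim L^{-2}$ by Step 2. Step 1 gives $V(x,r)/m(I)\lesssim(r/L)^D$ for some $D>0$. So the condition holds with $\nu=2/D$.
\end{proof}

By Lemma~\ref{Dual}, the next result completes the proof of Theorem~\ref{ThNeck}.

\begin{lemma}
The inequality \RR{p,1/p} fails on $\Gamma$.
\end{lemma}

\begin{proof}
Fix $J\ge2$. Choose $z\in N$ with $z>2^{J+3}$, so large that $w(x)=\varphi(|x-z|)$ for $|x-z|\le2^{J+2}$.

\step1 On this window, define $u$ by $u(z)=0$ and $u(x+1)-u(x)=1/w(x)$. Then $|u|\lesssim1$ and $\Delta u=0$. Take $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $1\le j\le J$, set $\chi_j(x):=\chi(2^{-j}(x-z))$ and $g_j:=u\chi_j$. The product rule gives
\[
\Delta g_j(x)=u(x)\Delta\chi_j(x)-\sum_yP(x,y)\big(u(y)-u(x)\big)\big(\chi_j(y)-\chi_j(x)\big).
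\]
This vanishes unless $|x-z|\approx2^j$. In that range, $1/w(x)\lesssim2^{-j}$ and $|w(x)-w(x-1)|\lesssim2^{-j}w(x)$, so $|\Delta g_j|\lesssim4^{-j}$. Both $g_j$ and $\Delta g_j$ are supported in a set of measure $O(V_j)$, where $V_j:=4^jj^a$.

Set $v_j:=j^{-1}\Delta^{1/q}g_j$ and $M_j:=j^{-1}4^{-j/q}$. By \eqref{moment},
\[
\|v_j\|_\infty\lesssim M_j,\qquad\|v_j\|_1\lesssim M_jV_j .
\]

\step2 Let $v:=\sum_{j=1}^Jv_j$. We have $\sum_{i\ge j}M_i\lesssim M_j$ and $\sum_{i\le j}M_iV_i\lesssim M_jV_j$. Splitting the sum defining $v$ at the index $j$, we obtain, for a suitable $C$,
\[
|v|\le CM_1,\qquad m(\{|v|>CM_j\})\lesssim V_j,\qquad\|v\|_1\lesssim M_JV_J .
\]
Decompose $\Gamma$ into the sets $\{CM_j<|v|\le CM_{j-1}\}$, $2\le j\le J$, and the set $\{|v|\le CM_J\}$. Since $M_{j-1}\approx M_j$, we get
\[
\|v\|_q^q\lesssim\sum_{j=1}^JM_j^qV_j=\sum_{j=1}^J\frac1j\lesssim\log J .
\]

\step3 Let $f$ be the indicator function of $\{z+1,\dots,2z\}$. It jumps across only two edges, both of weight $1$, so $\|\nabla f\|_p\approx1$. Moreover $\langle\Delta f,g_j\rangle=w(z)(g_j(z+1)-g_j(z))=1$. Hence
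\[
\log J\le\sum_{j=1}^J\frac1j=\langle\Delta^{1/p}f,v\rangle\lesssim\|\Delta^{1/p}f\|_p(\log J)^{1/q}.
\]
So $\|\Delta^{1/p}f\|_p\gtrsim(\log J)^{1/p}\|\nabla f\|_p$, and $J$ is arbitrary.
\end{proof}

\end{document}
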